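\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{hyperref}

\DeclareMathOperator{\dom}{DOM}
\DeclareMathOperator{\tdom}{TDOM}
\newcommand{\pr}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\pth}[1]{\left(#1\right)}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{rk}{Remark}

\title{A Short Proof that Star-Free Graphs are DOM-Bounded}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The \emph{domatic number} $\dom(G)$ of a graph $G$ is the largest number of pairwise disjoint dominating sets in $G$. Chuet, Djelloul, La, Pirot and Zaredehabadi proved that, for $k\ge 2$, a graph with no induced $K_{1,k+1}$ and with minimum degree $\delta\ge 4^{1+k^2}$ has domatic number at least $\floor{\delta/(3\log\delta)}$.

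We give a short proof of their theorem, which only needs $\delta\ge e^k$. Exchanging two edges for one shows that such a graph has a spanning subgraph with all degrees between $\delta$ and $k\delta$, and the symmetric Lov\'asz Local Lemma applies directly to this subgraph. Together with a theorem of Feige, Halld\'orsson, Kortsarz and Srinivasan, the same subgraph gives the asymptotically optimal bound $(1-o(1))\,\delta/\log\delta$ for every fixed $k$.
\end{abstract}

\section{Introduction}

Let $G$ be a graph. A set $X\subseteq V(G)$ is \emph{dominating} if each vertex outside $X$ has a neighbour in $X$, and the \emph{domatic number} $\dom(G)$ is the largest number of colours in a vertex colouring of $G$ whose colour classes are all dominating. In such a colouring, each closed neighbourhood contains every colour, so $\dom(G)\le\delta(G)+1$, where $\delta(G)$ is the minimum degree.

No converse holds in general: Zelinka~\cite{Zel83} found graphs with domatic number $2$ whose minimum degree is as large as one wishes. Chuet, Djelloul, La, Pirot and Zaredehabadi~\cite{CDLPZ26} call a class of graphs \emph{DOM-bounded} when its members satisfy $\dom(G)\ge f(\delta(G))$ for a common positive unbounded function $f$.

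\paragraph{Forbidden induced subgraphs}
A graph is \emph{$H$-free} if none of its induced subgraphs is isomorphic to $H$. The following counterpart of the Gy\'arf\'as--Sumner Conjecture was put forward in~\cite{CDLPZ26}.

\begin{conj}[Chuet, Djelloul, La, Pirot, Zaredehabadi, 2026]
\label{conj:main}
The connected graphs $H$ for which the $H$-free graphs form a DOM-bounded class are exactly the trees of diameter at most $3$.
\end{conj}

The main result of that paper \cite[Theorem~4]{CDLPZ26} settles the case of stars: for $k\ge2$, every $K_{1,k+1}$-free graph $G$ of minimum degree $\delta\ge4^{1+k^2}$ has $\dom(G)\ge\floor{\delta/(3\log\delta)}$. We give a short proof of this result, under a weaker assumption on $\delta$.

\begin{thm}
\label{thm:main}
For every integer $k\ge2$ and every $K_{1,k+1}$-free graph $G$ of minimum degree $\delta\ge e^k$,
\[
\dom(G)\ge\floor{\frac{\delta}{3\log\delta}}.
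\]
\end{thm}

As in~\cite{CDLPZ26}, the proof gives the same bound for the total domatic number.

The obstacle to analysing a random colouring of $G$ is that the maximum degree of $G$ is not bounded in terms of $k$ and $\delta$, so a bad event can depend on arbitrarily many others. Chuet et al.\ overcome this with an inductive decomposition of neighbourhoods into dense parts, which they use to estimate the sums in a weighted form of the Local Lemma. We remove the obstacle before colouring: a spanning subgraph of $G$ with minimum degree $\delta$ and as few edges as possible has maximum degree at most $k\delta$ (Lemma~\ref{lem:subgraph}). Neither the decomposition nor the weights are then needed.

\paragraph{Almost regular graphs}
Once the degrees lie between $\delta$ and $k\delta$, what remains is a standard use of the symmetric Local Lemma. It is described by Yuster in the introduction of~\cite{Yus01} (see also~\cite{FHKS02}), and we only make its constants explicit. Spanning subgraphs of star-free graphs with prescribed degrees have been studied as well, notably by Ota and Tokuda~\cite{OtTo96} for regular factors and by Tokuda~\cite{Tok98} for $[a,b]$-factors. We believe that Lemma~\ref{lem:subgraph} is a special case of Tokuda's minimum degree condition, although we have not been able to consult~\cite{Tok98}. We claim no novelty for the statement of the lemma, and prove it from scratch. The point of this note is that the lemma has a proof of a few lines and reduces star-free graphs to almost regular ones.

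This reduction also makes sharper results on almost regular graphs available. From a theorem of Feige, Halld\'orsson, Kortsarz and Srinivasan~\cite{FHKS02}, which plays no part in the proof of Theorem~\ref{thm:main}, we obtain the following.

\begin{cor}
\label{cor:sharp}
For every integer $k\ge2$ and every $K_{1,k+1}$-free graph $G$ of minimum degree $\delta\ge 2$,
\[
\dom(G)\ge(1-o(1))\frac{\delta}{\log(k\delta)},
\]
where the $o(1)$ term tends to $0$ as $\delta\to\infty$, uniformly in $k$.
\end{cor}

For fixed $k$, this closes the constant-factor gap between the lower and upper bounds of~\cite{CDLPZ26}.

\paragraph{Outline of the paper}
Section~\ref{sec:prelim} fixes the notation and recalls the Local Lemma. In Section~\ref{sec:stars}, we construct the spanning subgraph and deduce Theorem~\ref{thm:main} and Corollary~\ref{cor:sharp}. Section~\ref{sec:open} discusses the remaining case of Conjecture~\ref{conj:main}.

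\section{Preliminaries}
\label{sec:prelim}

\subsection{Notation}

Graphs are finite, without loops or multiple edges. For a vertex $v$ of a graph $F$, we write $N_F(v)$ for its set of neighbours and $\deg_F(v)$ for its degree. The maximum degree of $F$ is $\Delta(F)$. Logarithms are natural, and $[q]\coloneqq\{1,\dots,q\}$.

\subsection{Total domatic number}

For a graph $G$ without isolated vertices, the \emph{total domatic number} $\tdom(G)$ is the largest $q$ for which $V(G)$ can be coloured with $q$ colours so that all of them appear in $N_G(v)$, for every vertex $v$. The classes of such a colouring are dominating, so $\dom(G)\ge\tdom(G)$.

\subsection{Probabilistic tools}

The only external result used for Theorem~\ref{thm:main} is the symmetric Lov\'asz Local Lemma~\cite{ErLo75}, in the form of \cite[Corollary~5.1.2]{AlSp16}.

\begin{thm}[LLL]
\label{thm:LLL}
Consider a finite family of events, each of probability at most $p$. Suppose that each event is mutually independent of all but at most $D-1$ of the others. If $epD\le1$, then with positive probability none of the events occurs.
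\end{thm}

\section{Forbidding stars}
\label{sec:stars}

\subsection{An almost regular spanning subgraph}

We begin with the one step that uses the absence of induced stars.

\begin{lemma}
\label{lem:subgraph}
Let $k\ge2$ be an integer. Every $K_{1,k+1}$-free graph $G$ of minimum degree $\delta\ge1$ has a spanning subgraph $F$ such that $\delta\le\deg_F(v)\le k\delta$ for all $v\in V(G)$.
\end{lemma}

\begin{proof}
Among the spanning subgraphs of $G$ of minimum degree at least $\delta$, let $F$ have the fewest edges. Suppose that $\deg_F(v)>k\delta$ for some vertex $v$; in particular, $\deg_F(v)\ge\delta+2$.

Every $x\in N_F(v)$ has degree exactly $\delta$ in $F$, since otherwise the edge $vx$ could be deleted. One neighbour of $x$ is $v$, so $F[N_F(v)]$ has maximum degree at most $\delta-1$, and greedy colouring partitions it into at most $\delta$ independent sets. As $|N_F(v)|>k\delta$, one of these sets has at least $k+1$ vertices. Since $G$ is $K_{1,k+1}$-free, two vertices $x,y$ of this set are adjacent in $G$, and so $xy\in E(G)\setminus E(F)$.

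In $F$, replace the two edges $vx$ and $vy$ by the edge $xy$. The degree of $v$ drops by $2$, so it remains at least $\delta$, and no other degree changes. The new subgraph has fewer edges than $F$, a contradiction.
\end{proof}

\begin{rk}
The bound $k\delta$ cannot be lowered. Let $G$ consist of $k$ copies of $K_{\delta+1}$ sharing a single vertex. This graph is $K_{1,k+1}$-free and each of its edges has an end of degree $\delta$, which forces $F=G$ and $\Delta(F)=k\delta$.
\end{rk}

\subsection{The random colouring}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $q\coloneqq\floor{\delta/(3\log\delta)}$; we have $q\ge1$ because $\delta\ge e^2$. Take $F$ from Lemma~\ref{lem:subgraph}, and for each vertex $u$ fix a set $S(u)\subseteq N_F(u)$ of size $\delta$. Give the vertices independent uniformly random colours from $[q]$. For $i\in[q]$ and $u\in V(G)$, let $B_{i,u}$ be the event that colour $i$ is missing from $S(u)$. Then
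\[
\pr{B_{i,u}}=\pth{1-\frac1q}^{\delta}\le e^{-\delta/q}\le\frac1{\delta^3}.
\]

If $w\in S(v)$ then $v\in N_F(w)$, so each vertex $w$ lies in $S(v)$ for at most $k\delta$ vertices $v$. Hence $S(u)$ meets $S(v)$ for at most $k\delta^2$ vertices $v$, including $u$ itself. The event $B_{i,u}$ is mutually independent of the events $B_{j,v}$ with $S(v)\cap S(u)=\emptyset$, since these depend only on colours outside $S(u)$. We may thus take $p=\delta^{-3}$ and $D=qk\delta^2$ in Theorem~\ref{thm:LLL}, and
\[
epD=\frac{ekq}{\delta}\le\frac{ek}{3\log\delta}\le\frac e3<1.
\]
So there is a colouring in which every set $S(u)\subseteq N_G(u)$ contains all $q$ colours. It follows that $\dom(G)\ge\tdom(G)\ge q$.
\end{proof}

\subsection{The optimal constant}

For Corollary~\ref{cor:sharp}, we replace the colouring step with the following result of~\cite{FHKS02}.

\begin{thm}[Feige, Halld\'orsson, Kortsarz, Srinivasan, 2002]
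\label{thm:FHKS}
A graph with minimum degree $\delta$ and maximum degree $\Delta\ge2$ has domatic number at least $(1-o(1))(\delta+1)/\log\Delta$, where the $o(1)$ term tends to $0$ as $\Delta\to\infty$.
\end{thm}

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
Take $F$ from Lemma~\ref{lem:subgraph}. A dominating set of $F$ also dominates $G$, so $\dom(G)\ge\dom(F)$. Since $\delta\le\delta(F)\le\Delta(F)\le k\delta$, applying Theorem~\ref{thm:FHKS} to $F$ gives the result.
\end{proof}

\begin{rk}
Chuet et al.\ \cite[Proposition~16]{CDLPZ26} construct graphs with independence number $2$ and arbitrarily large minimum degree $\delta$ whose domatic number is at most $(1+o(1))\,\delta/\log\delta$. These graphs are $K_{1,k+1}$-free for all $k\ge2$, so Corollary~\ref{cor:sharp} is asymptotically tight for every fixed $k$.
\end{rk}

\section{Open problems}
\label{sec:open}

What is left of Conjecture~\ref{conj:main} is the case of double stars, that is, trees of diameter $3$. The smallest one, $P_4$, is treated in~\cite{CDLPZ26}.

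\begin{problem}[Chuet et al.~\cite{CDLPZ26}]
For every double star $H$, do the $H$-free graphs form a DOM-bounded class?
\end{problem}

Lemma~\ref{lem:subgraph} has no direct analogue here. For $n\ge\delta$, the graph $K_{\delta,n}$ has no induced double star, and deleting any of its edges brings the minimum degree below $\delta$, while its maximum degree $n$ can be arbitrarily large. A solution must therefore handle vertices of large degree in another way.

\end{document}
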